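\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\N}{\mathcal N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\gammas}{\boldsymbol\gamma}
\newcommand{\kappas}{\boldsymbol\kappa}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
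\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Heegaard Floer homology of dual knots by winding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over $\Z$, of Eftekhary's mapping cone formula for
the knot Floer complex of the dual knot in a positive surgery. The surgery
curve is wound along the meridian, first downward and then upward, and the
two winding regions become the two halves of the cone. No exact triangle
is used. For non-integral slopes Eftekhary's complex belongs to the
meridian of the original knot, and his statement about the core of the
surgery needs a correction. One argument proves the formulas for both
knots.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a knot in an integer homology sphere $Y$, with meridian $\mu$
and Seifert longitude $\lambda$, and let $p,q$ be coprime positive
integers. Filling the exterior of $K$ along $p\mu+q\lambda$ gives the
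manifold $Y_{p/q}(K)$. We consider two knots in it: the core $L_1$ of the
new solid torus, and the curve $\mu$, which runs $q$ times around this
solid torus and which we call $L_q$. They are isotopic when $q=1$.

Ozsv\'ath and Szab\'o expressed the Floer homology of $Y_{p/q}(K)$ as the
homology of a mapping cone \cite{OS-Z,OS-Q}. Eftekhary \cite{Ef} added a
second filtration to this cone in order to compute the knot Floer complex
of the core. Hedden and Levine \cite{HL} pointed out technical problems in
that work and proved the formula over $\Z/2$ by a detailed study of
filtrations in the surgery exact triangle. Our aim is a direct proof.

We need some notation for the statement. Let
$(\Sigma,\alphas,\betas,z^+,z^-)$ be a Heegaard diagram for $K$, with
$\beta_g=\mu$ and with $z^\pm$ on the two sides of a point of $\mu$.
Write $A(\y)$ for the Alexander grading of $\y\in\Ta\cap\Tb$. Let $C_s$ be
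the knot Floer complex generated by the triples $[\y,i,j]$ with
$A(\y)+i-j=s$, where $i$ and $j$ record $z^+$ and $z^-$. Put
$C^\pm=\CF^\infty(\alphas,\betas,z^\pm)$. Changing the basepoint by
Heegaard moves gives a filtered homotopy equivalence $\tau:C^-\to C^+$,
which we recall in Section~2.

Let $c\in\{1,q\}$. If $c=q$, put $\sigma(n)=n$ for $n\in\Z$. If $c=1$,
put $\sigma(n)=\lfloor n^*/q\rfloor$, where $n^*$ is the first of
$n,n+p,n+2p,\dots$ that is congruent to $-1$ modulo $q$. In both cases
\begin{equation}\label{eq:sigma}
\sigma(n+q)=\sigma(n)+c,\qquad
\sigma(n+p)-\sigma(n)=
\begin{cases}p&n\equiv-1,\dots,-c\pmod q,\\0&\text{otherwise.}\end{cases}
\end{equation}
Given $\xi\in\Z$, the integers $n$ for which
$\delta_n=(\xi-\sigma(n))/p$ is an integer form one residue class $I$
modulo $p$. For $n\in I$ set $\A_n=C_{\lfloor n/q\rfloor}$ and
$\B_n=C^+$, with $\Z\oplus\Z$ filtration levels
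\begin{align*}
\mathcal G[\y,i,j]&=\big(\max(i+\delta_n,\,j+\delta_{n+p}),\ \max(i,j)\big)
&&\text{on }\A_n,\\
\mathcal G[\y,i]&=(i+\delta_n,\ i)&&\text{on }\B_n.
\end{align*}
Define filtered chain maps $v:\A_n\to\B_n$ and $h:\A_n\to\B_{n+p}$ by
$v[\y,i,j]=[\y,i]$ and $h[\y,i,j]=\tau[\y,j]$, and put
\[
\M_c[\xi]=\operatorname{Cone}\Big(v+h:\bigoplus_{n\in I}\A_n
\longrightarrow\bigoplus_{n\in I}\B_n\Big).
\]

Call $P\subset\Z\oplus\Z$ a \emph{positive test domain} if it is convex
for the product order and, for each $(k,l)\in P$, contains $(k-m,l-m)$ for
only finitely many $m\ge0$. This includes all the test domains of
\cite{Ef}. We write $H^P_*$ for the homology of the subquotient spanned by
the generators with level in $P$.

\begin{thm}\label{thm:main}
Let $c\in\{1,q\}$. There are an orientation of $L_c$ and an affine
identification $\underline{\SpinC}(Y_{p/q}(K),L_c)\cong\Z$ such that, for
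every $\xi\in\Z$, some filtered chain map
\[
\M_c[\xi]\longrightarrow\CFK^\infty(Y_{p/q}(K),L_c,\xi)
\]
induces an isomorphism on $H_*^P$ for every positive test domain $P$. This
map is the projection to a finite truncation of the cone, followed by a
filtered homotopy equivalence.
\end{thm}

The complex $\M_q[\xi]$ is the complex $\M(\overline f_{p/q})[\xi]$ of
\cite{Ef}. In the notation used there, $[\y,i,j]\in\A_n$ is the generator
$[\y,i+\delta_n,i,j,j+\delta_n-1]\otimes\zeta^n$ of the upper complex, its
image under $v$ is the same symbol in the lower complex, and $h$ is
$g_{p/q}$. For $q=1$, Theorem~\ref{thm:main} is therefore the main theorem
of \cite{Ef}.

For $q>1$ that theorem attributes $\M_q$ to the core, and in this form it
is false; Section~6 gives a counterexample. The reduction to Morse surgery
in \cite[\S5]{Ef} produces the knot $L_q$, and Hedden and Levine observe
that the meridian is not the core for such slopes \cite[\S1.2]{HL}. They
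also ask for a formula for the core. Theorem~\ref{thm:main} gives both
possible corrections: the case $c=q$ keeps the complex, and the case $c=1$
keeps the knot. The formula of \cite{OS-Q} is not an input, and follows at
once.

\begin{cor}
The homology of the quotient of $\M_c[\xi]$ on which the second filtration
is non-negative is $\mathrm{HF}^+(Y_{p/q}(K))$ in the $\SpinC$ structure
determined by $\xi$.
\end{cor}
\begin{proof}
Take $P=\{(k,l):l\ge0\}$.
\end{proof}

Apart from \cite{HL}, there is a proof for knots in L-spaces by Hendricks,
Hom, Stoffregen and Zemke \cite{HHSZ}, which takes a connected sum with
the Hopf link and simplifies the resulting surgery complex by homological
perturbation. The shortest route we know to such surgery complexes is
Zemke's \cite{Ze}. It rests on an equivalence in the Fukaya category of
the torus involving completed local systems of infinite rank. These proofs
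are also over $\Z/2$. Here we need no exact triangle, large surgery
theorem, auxiliary link or local system, and the only holomorphic curves
we count come from the Riemann mapping theorem.

The point is that each graded piece of the cone involves only finitely
many $\A_n$ and $\B_n$. After enough winding, its generators correspond
bijectively to generators in a diagram for $L_c$. Winding and small
triangles are the method of the large surgery theorem \cite{OS-knot,Ra};
for dual knots in large surgeries see \cite{Ef,HKL}. The use of four
basepoints is from \cite{Ef}, and the truncation is from \cite{OS-Z}. A
curve of the same down-and-up shape appears in Hanselman's comparison of
the cone with immersed curves \cite{Ha}, where the surgery formula is an
input.

Section~2 describes the diagram. In Section~3 we construct a chain map to
the cone, and in Section~4 we study it on graded pieces. Section~5
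completes the proof, and Section~6 compares the two knots.

\section{A Heegaard diagram with two winding regions}

\subsection*{The curves}
Choose thin annular neighborhoods of $\beta_1,\dots,\beta_{g-1}$, called
\emph{necks}. Their complement $T^\circ$ is a torus with holes. Capping
the holes gives a torus $T$, the oriented boundary of the exterior of $K$.
Write $T=\R^2/(12\Z\times\Z)$ with oriented coordinates $(x,y)$, so that
$\lambda$ is horizontal and $\mu=\{x=0\}$. Put $\eps=1/(10q)$. We may
assume that the annulus $\N=\{-8\le x\le3\}$ contains no hole, that
$\alphas$ meets it in horizontal arcs with $|y|<\eps$, and that
$z^\pm=(\pm\frac12,-2\eps)$. Mark the further points
\[
w^\pm=(\pm\tfrac12,\,2\eps-\tfrac cq),\qquad e^\pm=(\pm2,-2\eps),\qquad
o^+=(-5,-2\eps),\qquad o^-=(-6,2\eps).
\]
Let $\ell^\pm$ be the vertical segment running up from $w^\pm$ to $z^\pm$.
It misses $\alphas$.

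Let $\nu$ be the circle $\{x=-3\}$ with a finger pushed to the left over
$[-7,-3]\times[\eps,3\eps]$. (All corners of curves are rounded.) The
curves $\mu$ and $\nu$ cut $T$ into an annulus $S_+\subset\N$ and an
annulus $S_-$. Thicken both slightly. Then $S_\pm$ misses $\ell^\pm$, the
point $o^\pm$, and the horizontal segment in $\N$ between $z^\pm$ and
$e^\pm$.

Let $\varphi:[-8,3]\to\R$ take the values $1,-1,0,1$ on $[-8,-6]$,
$[-5,-2]$, $[-1,1]$, $[2,3]$ respectively, and be linear in between. Fix a
positive integer $N$. In the strip $[-8,3]\times\R$ draw the graphs
\[
\gamma_n:\quad y=\frac{n+\frac12}{q}+N\varphi(x),\qquad n\in\Z,
\]
and repeat them in every strip over $\N$. Join the right end of each
$\gamma_n$ to the left end of $\gamma_{n+p}$ in the next strip. We do this
by lifting $q$ disjoint arcs in $T^\circ$, transverse to $\alphas$ and
independent of $N$. The result is the preimage of a simple closed curve
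$\gamma\subset T^\circ$ of slope $p/q$.

The part of $\gamma_n$ over $[-6,-5]$ is its \emph{falling arc}. The part
over $[-2,2]$ is its \emph{rising arc}, which contains a \emph{lower ramp}
over $[-2,-1]$ and an \emph{upper ramp} over $[1,2]$. Let $\theta_n$ be
the point of $\gamma_n$ with $x=0$. See Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=.95,yscale=1.2,font=\small]
\fill[gray!40] (-5.605,.92)--(-5.65,1.1)--(-3,1.1)--(-3,.92)--cycle;
\fill[gray!40] (0,.5)--(1,.5)--(1.21,.92)--(0,.92)--cycle;
\draw[red] (-8,.92)--(3,.92) node[right]{$\alpha$};
\draw[very thick] (-8,2.5)--(-6,2.5)--(-5,-1.5)--(-2,-1.5)--(-1,.5)
 --(1,.5)--(2,2.5)--(3,2.5) node[right]{$\gamma_n$};
\draw[blue] (0,-1.65)--(0,2.8) node[above]{$\mu_n$};
\draw[blue] (-3,-1.65)--(-3,-.9)--(-7,-.9)--(-7,-.7)--(-3,-.7)
 --(-3,.1)--(-7,.1)--(-7,.3)--(-3,.3)
 --(-3,1.1)--(-7,1.1)--(-7,1.3)--(-3,1.3)
 --(-3,2.1)--(-7,2.1)--(-7,2.3)--(-3,2.3)--(-3,2.8) node[above]{$\nu_n$};
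\fill (.5,-.2) circle(1.2pt) node[below]{$z^+$};
\fill (-.5,-.2) circle(1.2pt) node[below]{$z^-$};
\fill (.5,-.8) circle(1.2pt) node[below]{$w^+$};
\fill (-.5,-.8) circle(1.2pt) node[below]{$w^-$};
\fill (2,-.2) circle(1.2pt) node[below]{$e^+$};
\fill (-2,-.2) circle(1.2pt) node[left]{$e^-$};
\fill (-5,-.2) circle(1.2pt) node[right]{$o^+$};
\fill (-6,.2) circle(1.2pt); \node at (-6.1,.5){$o^-$};
\node[below right] at (0,.5){$\theta_n$};
\node[above right] at (-5.95,2.3){$a_1$};
\node[below left] at (-5.9,2.1){$b_1$};
\node[above left] at (-3,-1.5){$a_{2N+1}$};
\end{tikzpicture}
\caption{One strip, for $q=1$ and $N=2$, with one lift of an $\alpha$-arc
and of each marked point. Two small triangles are shaded.}\label{fig}
\end{figure}

For a curve $\kappa\subset T^\circ$, let $\kappas$ consist of $\kappa$ and
small Hamiltonian translates of $\beta_1,\dots,\beta_{g-1}$ inside the
necks, any two translates meeting twice. For $\kappa=\mu$ we take
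$\betas$ itself. Every generator below has exactly one coordinate in
$T^\circ$, its \emph{free point}.

In $(\Sigma,\alphas,\gammas)$ the points $w^\pm$ lie in one region, as do
the points $z^\pm$, and we drop the signs. The diagram
$(\Sigma,\alphas,\gammas,w,z)$ represents $L_c$, and we orient $L_c$
accordingly. Indeed, if $c=1$ then $\ell$ crosses $\gamma$ once, which
describes the core. If $c=q$, the rest of the vertical circle containing
$\ell$ misses $\gammas$, so the knot is this circle.

\subsection*{Standard facts}
We use the following foundations from
\cite[\S\S3, 8, 9]{OS-disk}; see also \cite[\S\S10--11]{Li}, and
\cite{AM} for canonical signs.

\begin{enumerate}
\item[(F1)] A holomorphic polygon has a non-negative domain. Suppose that
the domain of a bigon or triangle is supported in disjoint annuli, each
carrying one coordinate. Then the count may be made in each annulus
separately. It is $\pm1$ for an embedded bigon with the other coordinates
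constant, and for a union of triangles that lift to embedded triangles
with convex corners.
\item[(F2)] Counting triangles defines chain maps. These are associative
up to a homotopy that counts rectangles. Both relations hold separately in
each homotopy class of polygons.
\item[(F3)] Call $\kappa\to\kappa'$ an \emph{elementary move} if the two
curves meet twice and cobound in $T$ two bigons that miss the basepoint
and contain at most one hole. This is an isotopy or a handleslide. The top
generator for $(\kappas,\kappas')$ is then a cycle. For admissible
diagrams, counting triangles with this corner gives a homogeneous filtered
homotopy equivalence
$\CF^\infty(\,\cdot\,,\kappas)\to\CF^\infty(\,\cdot\,,\kappas')$.
\end{enumerate}
Orientations are chosen as usual, so that the two bigons between a curve
and its translate cancel. No other sign will have to be computed.

Move $\nu$ to $\mu$ by a sequence of elementary moves inside $S_\pm$.
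These miss $z^\pm$. Since $z^+$ and $z^-$ lie in one region of
$(\Sigma,\alphas,\boldsymbol\nu)$, we obtain filtered homotopy
equivalences
\[
\Psi_\pm:C^\nu=\CF^\infty(\alphas,\boldsymbol\nu,z)\longrightarrow C^\pm.
\]
The change of basepoint map is $\tau=\Psi_+\Psi_-^{-1}$, where
$\Psi_-^{-1}$ is a filtered homotopy inverse. Thus $\tau$ slides $\beta_g$
the long way around $T$, as in the proof that Floer homology does not
depend on the basepoint \cite[\S7]{OS-disk}. Our proof applies to every
choice of these moves.

\subsection*{Heights and tracks}
The first homology of the exterior of $K$ is generated by $\mu$. Hence the
coordinate $y:T^\circ\to\R/\Z$ extends to a map $\Sigma\to\R/\Z$ that is
null-homotopic on each $\alpha$-curve and on each neck. Choose real lifts
of it on these curves and necks. Let $\x$ be a generator for some pair
$(\alphas,\kappas)$. Its \emph{height} is the sum of the lifts on the
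$\alpha$-curves at its $g$ coordinates, minus the sum of the lifts on the
necks at its $g-1$ coordinates there. Modulo $1$ this is the
$y$-coordinate of the free point. An \emph{anchor} of $\x$ is a lift of
the free point to $\R^2$ at that height. Anchors are unique up to
horizontal translation.

Let $D$ be the domain of a polygon whose $\alpha$-edge runs from the input
$\x$ to the output $\y$. The other edges trace a path in $T^\circ$ from
the free point of $\x$ to that of $\y$, which we call the \emph{track}. It
occurs in $\partial D$ with a minus sign. This gives two rules.

\begin{enumerate}
\item[(T1)] \emph{The lift of the track that starts at an anchor of $\x$
ends at an anchor of $\y$.} This restates $\int_{\partial D}dy=0$.
\item[(T2)] \emph{If an arc from $u$ to $u'$ in $\N$ misses $\alphas$,
then $n_{u'}(D)-n_u(D)$ is the signed number of times the track crosses
it.} A crossing is positive when the arc passes from the left of the track
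to its right. For a horizontal arc directed to the right, upward crossings
are positive.
\end{enumerate}
Both rules also apply to juxtapositions of polygons.

A disk from $\y$ to $\y'$ in $(\alphas,\betas)$ has
$n_{z^+}-n_{z^-}=A(\y')-A(\y)$. By the two rules we may therefore add an
integer to all heights so that each $\y\in\Ta\cap\Tb$ has height within
$\eps$ of $A(\y)$. Sliding the free point along an $\alpha$-arc in $\N$,
or passing to nearest points in the necks, does not change the height. The
generators for $(\alphas,\gammas)$ with free point outside $\N$ do not
depend on $N$. So \emph{the heights of all generators for
$(\alphas,\gammas)$ are bounded independently of $N$}.

For such a generator $\x$, follow the preimage of $\gamma$ to the right
from an anchor, and let $\theta_{n(\x)}$ be the first of the points
$\theta_n$ reached.

\begin{lem}\label{lem:spinc}
Under an affine identification of the relative $\SpinC$ structures with
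$\Z$, the complex $\CFK^\infty(Y_{p/q}(K),L_c,\xi)$ is generated by the
$[\x,k,l]$ with $\sigma(n(\x))+p(k-l)=\xi$. Here $k$ and $l$ record $w$
and $z$.
\end{lem}
\begin{proof}
The quotient of $H_1(\Sigma\setminus\{w,z\})$ by $\alphas$ and
$\beta_1,\dots,\beta_{g-1}$ is $\Z^2$. Its coordinates are $r=\int dy$ and
the signed number $m$ of rightward crossings of $\ell$. The class of
$\gamma$ is the primitive vector $(p,c)$. So $cr-pm$ identifies the first
homology of the exterior of $L_c$ with $\Z$, and takes the meridian of
$L_c$ to $\pm p$.

Join $\x$ to $\x'$ along $\gammas$ and return along $\alphas$. This cycle
is dual to the difference of their relative $\SpinC$ structures
\cite[\S2]{OS-Q}. If its coordinates are $(r,m)$, then its part on
$\gamma$, lifted from an anchor of $\x$, ends $r$ units above an anchor of
$\x'$. The graph $\gamma_n$ crosses a lift of $\ell$ exactly when
$n\equiv-1,\dots,-c\pmod q$. So \eqref{eq:sigma} gives
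\[
\sigma(n(\x))+pm=\sigma(n(\x')+qr)=\sigma(n(\x'))+cr.
\]
Thus $\sigma(n(\x))$ is an affine label. For the boundary of a disk we
have $r=0$ and $m=n_w-n_z$, so the label of $[\x,k,l]$, which disks
preserve, is $\sigma(n(\x))+p(k-l)$.
\end{proof}

\section{Construction of the chain map}

Fix $\xi$, and let $G$ be the complex of Lemma~\ref{lem:spinc}. Its
generators have $n(\x)\in I$ and $k-l=\delta_{n(\x)}$. Fix a lift
$\tg\subset\R^2$ of $\gamma$ that passes through the graphs $\gamma_n$,
$n\in I$, in successive strips. From now on $\gamma_n$ denotes this part
of $\tg$, and $\mu_n,\nu_n$ are the lifts of $\mu,\nu$ in the same strip.
Each generator of $G$ has exactly one anchor on $\tg$, and we always lift
tracks from it.

Let $S_\pm(n)$ be the component of the preimage of $S_\pm$ that contains
$\nu_n$. Then $S_+(n)$ contains $\mu_n$, and $S_-(n)$ contains
$\mu_{n-p}$. Suppose that a track starts at $[\x,k,l]$, follows $\tg$, and
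then stays in $S_\pm(n)$. Only its first part can cross a lift of
$\ell^\pm$. By (T2) and \eqref{eq:sigma} we get
$n_{w^\pm}-n_{z^\pm}=\delta_{n(\x)}-\delta_n$, that is,
\begin{equation}\label{eq:filt}
(l-n_{z^\pm}+\delta_n,\ l-n_{z^\pm})=(k-n_{w^\pm},\ l-n_{z^\pm}).
\end{equation}
Write $C_n^\pm$ and $C^\nu_n$ for $C^\pm$ and $C^\nu$ with $[\y,i]$ placed
in level $(i+\delta_n,i)$; thus $C_n^+=\B_n$. By \eqref{eq:filt}, every
map from $G$ to one of these complexes that counts non-negative domains
with such tracks is filtered.

Let $\tk$ be a lift of any curve $\kappa$ in our two sequences of moves.
In a polygon with no $\alpha$-edge, the boundary loop in $T^\circ$ is
null-homologous in $T$, so it lifts to a closed loop. Hence the generators
with free point below $\tg\cap\tk$ span a summand $\CF(\tg,\tk)$ of
$\CF^\infty(\gammas,\kappas)$, and elementary moves respect these
summands. We regard a point of $\tg\cap\tk$ as a generator, in filtration
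level zero, by adding the top intersection point in every neck.

The only point of $\tg\cap\mu_n$ is $\theta_n$. The points of
$\tg\cap\nu_n$, from left to right, are
\[
a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ a_{2N},\ b_{2N},\ a_{2N+1}.
\]
The falling arc enters a finger at $a_r$ and leaves it at $b_r$, and
$a_{2N+1}$ has $x=-3$. Put $a^-=a_1$ and $a^+=a_{2N+1}$.

\begin{lem}\label{lem:model}
The generators $\theta_n$ and $a_r$ are cycles, and
$\partial b_r=\pm a_r\pm a_{r+1}$. The moves in $S_+$ take $a^+$ to
$\pm\theta_n$, and the moves in $S_-$ take $a^-$ to $\pm\theta_{n-p}$.
\end{lem}
\begin{proof}
The tip of a finger is a bigon from $b_r$ to $a_r$, covering $o^-$ but not
$o^+$. The gap below that finger is a bigon from $b_r$ to $a_{r+1}$,
covering $o^+$ but not $o^-$. Any domain in $\CF(\tg,\nu_n)$ is the sum of
a multiple of $\Sigma$, a domain in the necks, and a string of consecutive
bigons in which tips and gaps have opposite signs. If it is non-negative
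and $n_z=0$, the string is empty or is one positive bigon. By (F1), the
hat complex is the tensor product of the complex
$\partial b_r=\pm a_r\pm a_{r+1}$ with a complex from the necks that has
zero differential. So each $a_r$ generates its top homology group, say in
degree $0$, and the $b_r$ are the only generators of positive degree.

For degree reasons $\partial b_r$ has no terms with $n_z>0$, and
$\partial a_r$ is $U$ times a combination of the $b$'s. This combination
vanishes, because $\partial^2=0$ and $\partial$ is injective on the span
of the $b$'s. In the same way $\theta_n$ is a cycle, and it is the only
generator of top degree in the hat complex of $(\tg,\mu_n)$. By (F3) the
moves send $a^+$ and $a^-$ to multiples of $\theta_n$ and $\theta_{n-p}$.
The coefficients are $\pm1$, since the moves induce isomorphisms on hat
homology.
\end{proof}

For $e\in\CF(\tg,\tk)$, let $F_e:G\to\CF^\infty(\alphas,\kappas)$ count
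the triangles with corner $e$ whose track leaves $\tg$ along $\tk$. By
(T1) this condition is compatible with juxtaposition, so (F2) applies to
these maps and to the corresponding counts of rectangles.

All these counts are finite. Two such classes with the same corners have
the same edge on $\gamma$. As $Y$ is a homology sphere, they differ by a
multiple of $\Sigma$, which the index determines, and by the periodic
domains that relate translated or handleslid curves. The latter have index
zero, and their non-zero combinations have both signs. This also shows
that the maps are homogeneous for the Maslov grading.

Summing over the triangles $\psi$ counted by $F_{\theta_n}$, define
\[
f_n[\x,k,l]=\sum_{\y,\psi}\#\mathcal M(\psi)\,
[\y,\ l-n_{z^+}(\psi),\ l-n_{z^-}(\psi)].
\]
The track of $\psi$ runs along $\mu_n$ from height $(n+\frac12)/q$ to
within $\eps$ of $A(\y)$. So (T2) gives
\begin{equation}\label{eq:s}
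n_{z^+}(\psi)-n_{z^-}(\psi)=A(\y)-\lfloor n/q\rfloor,
\end{equation}
and $f_n$ is a chain map $G\to\A_n$. Since $\mu_n$ lies in both $S_+(n)$
and $S_-(n+p)$, equation \eqref{eq:filt} shows that the term for $\psi$
has level
\begin{equation}\label{eq:level}
\big(k-\min(n_{w^+},n_{w^-}),\ l-\min(n_{z^+},n_{z^-})\big).
\end{equation}
Thus $f_n$ is filtered.

We now construct a homotopy between $vf_n$ and $\pm hf_{n-p}$. Choose
signs so that $\eta=\sum_r\pm b_r$ has $\partial\eta=a^+\pm a^-$. Put
\[
F_n^\pm=F_{a^\pm},\qquad E_n=F_\eta,
\]
three filtered maps $G\to C_n^\nu$. By (F2), $E_n$ is a homotopy between
$F^+_n$ and $\pm F_n^-$.

Next apply associativity to each elementary move in $S_\pm$, starting from
the cycle $a^\pm$. Compose the homotopy for each move with the maps of the
later moves, and add. By Lemma~\ref{lem:model} this gives homotopies
$H_n^\pm:G\to C_n^\pm$,
\[
H_n^+:\ \Psi_+F_n^+\simeq\pm F_{\theta_n},\qquad
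H_n^-:\ \Psi_-F_n^-\simeq\pm F_{\theta_{n-p}},
\]
computed with the basepoints $z^+$ and $z^-$ respectively. We need to know
only one thing about them. \emph{Each term of $H_n^\pm$, like each term of
$F_n^\pm$, comes from a non-negative domain whose track follows $\tg$ to
$a^\pm$ and then stays in $S_\pm(n)$.} This domain is the sum of the
domains of the rectangle and of the triangles for the earlier and later
moves. In particular $H_n^\pm$ is filtered.

Let $J$ be a filtered homotopy between $\Psi_-^{-1}\Psi_-$ and the
identity. Up to signs we have
\[
vf_n\simeq\Psi_+F_n^+\simeq\Psi_+F_n^-\simeq\tau\Psi_-F_n^-
\simeq hf_{n-p},
\]
and the total homotopy $G\to\B_n$ is
\begin{equation}\label{eq:H}
H_n=\pm H_n^+\pm\Psi_+E_n\pm\Psi_+JF_n^-\pm\tau H_n^-.
\end{equation}
Working outward from one element of $I$, change the signs of the $f_n$ and
$H_n$ so that $vf_n+hf_{n-p}=\partial H_n+H_n\partial$ for all $n$. Shift
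the Maslov gradings of the $\A_n$ and $\B_n$ to match that of $G$. We have
obtained the following.

\begin{prop}
The maps $f_n$ and $H_n$ are the components of a filtered, $U$-equivariant
chain map $\Phi$ of degree zero from $G$ to the cone of
$v+h:\prod\A_n\to\prod\B_n$.
\end{prop}

\section{The graded pieces for large winding}

Fix $d>0$. In this section $\gr$ denotes the graded piece at a level
$(k,l)$ with $|k-l|\le d$, and all maps are the induced maps on this
piece. Only the $\A_n$ and $\B_n$ with $|\delta_n|\le d+1$ contribute.
There are finitely many such $n$, since $\delta_{n+pq}=\delta_n-c$, so the
target of $\Phi$ is $\gr\M_c[\xi]$. All indices $m,n$ below lie in this
finite set, and $O(1)$ denotes a quantity bounded independently of $N$.

The arcs of $\tg$ that join these $\gamma_n$ to their neighbors have
height $N+O(1)$, while anchors have height $O(1)$. So for large $N$ every
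generator of $\gr G$ is anchored on a rising or a falling arc. As a group,
\[
\gr G=\bigoplus_nG_n^A\ \oplus\ \bigoplus_nG_n^B,
\]
where $G_n^A$ and $G_n^B$ come from the rising and the falling arc of
$\gamma_n$.

\begin{lem}\label{lem:vanish}
For large $N$ the following hold.
\begin{enumerate}
\item[(a)] $f_n$ vanishes on every $G^B_m$, and on $G_m^A$ for $m\ne n$.
\item[(b)] $E_n$ vanishes on $G_m^B$ for $m\ne n$.
\item[(c)] $F_n^\pm$ and $H_n^\pm$ vanish on every $G_m^B$.
\end{enumerate}
\end{lem}
\begin{proof}
We show that a contributing domain would have a negative multiplicity. Its
track begins with an arc $\rho$ of $\tg$, which meets $O(1)$ strips. Apply
(T2) to the segments between $z^\pm$ and $e^\pm$, which a ramp crosses $N$
times.
\begin{enumerate}
\item[(i)] If $\rho$ runs rightward over a whole lower ramp and the rest
of the track lies over $S_-$, then $n_{e^-}\le n_{z^-}-N$.
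\item[(ii)] If $\rho$ runs leftward over a whole upper ramp and the rest
of the track lies over $S_+$, then $n_{e^+}\le n_{z^+}-N$.
\end{enumerate}
In (a), one of $n_{z^\pm}$ is zero by \eqref{eq:level}, and the other is
$O(1)$ by \eqref{eq:s}. In (b) both are zero. In either case (i) or (ii)
applies, because $\mu$ and $\nu$ lie in $S_+\cap S_-$. This proves (a) and
(b).

For $F_n^+$ and $H_n^+$ we have $n_{z^+}=0$, and (ii) excludes $m>n$. Let
$m\le n$, and use the horizontal segment from $o^+$ to $z^+$. The arc
$\rho$ runs rightward, so it crosses this segment only upward, on lower
ramps. The rest of the track climbs inside $S_+(n)$ from $a^+$, at height
$-N+O(1)$, to height $O(1)$. Each lift of the segment in this strip
separates $S_+(n)$, so the climb adds $N+O(1)$ to the signed count. Hence
$n_{o^+}\le-N+O(1)$.

For $F_n^-$ and $H_n^-$ we have $n_{z^-}=0$, and (i) excludes $m<n$. Let
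$m\ge n$. Use the arc that runs horizontally from $o^-$ to $x=-\frac12$
and then up to $z^-$. It misses $S_-$, so only $\rho$ crosses it. Running
leftward to $a^-$, the arc $\rho$ first climbs the falling arc of
$\gamma_m$ and crosses the horizontal part upward $N+O(1)$ times. In each
further strip it crosses that part $N$ times downward and $2N$ times
upward. It crosses the vertical part $O(1)$ times. Hence
$n_{o^-}\le-N+O(1)$.
\end{proof}

\begin{lem}\label{lem:small}
For large $N$, the maps $f_n:G_n^A\to\gr\A_n$ and
$E_n:G_n^B\to\gr C_n^\nu$ are bijective.
\end{lem}
\begin{proof}
Let $\kappa=\mu$ in the first case and $\kappa=\nu$ in the second. For
large $N$, the rising and falling arcs each pass exactly once through the
height of every generator for $(\alphas,\kappas)$. Slide the free point
horizontally to $\kappa$ and take nearest points in the necks. This gives
a bijection $\x\mapsto\y$ from the intersection points anchored on the
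given arc to those of $(\alphas,\kappas)$.

There is a \emph{small triangle} $\Delta$ from $\x$ to $\y$; see
Figure~\ref{fig}. In the necks it is the usual one. In $\N$ it lifts to
the embedded triangle with third corner $\theta_n$ in the first case, and
with third corner the point $b_r$ just above the anchor in the second. It
contributes $\pm1$ by (F1). In the first case it lies on one side of
$\mu$, and in the second it misses all four basepoints. So it preserves
the level, by \eqref{eq:level} and \eqref{eq:filt}. Small triangles thus
define a bijection $\iota$ between the bases of the source and the target.

Let $V$ be the union of $\N$ and the necks. Since $Y$ is a homology
sphere, there is a real function $\mathcal E$ on the generators $[\y,i]$
of $\CF^\infty(\alphas,\kappas,z^+)$ whose drop along any disk is the
signed area of its domain outside $V$. Let $\psi$ be any triangle that
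contributes to the map, from $\x$ to $\y'$. Then
\[
D(\psi)=D(\Delta)+D(\phi)+D'+D''.
\]
Here $\phi$ is a disk from $\y$ to $\y'$, and $D'$ is a periodic domain in
the necks. The term $D''$ is zero in the first case, and in the second it
is the string of bigons that joins the corners of $\psi$ and $\Delta$
among the $b$'s. Outside $V$ we have $D(\phi)=D(\psi)\ge0$. So $\phi$
strictly lowers $\mathcal E$ unless $D(\phi)$ vanishes outside $V$.

In that event $D(\phi)=0$, because every region of
$(\Sigma,\alphas,\kappas)$ reaches outside $V$. A non-zero $D''$ is
negative at $o^+$ or at $o^-$, both of which $\Delta$ misses. A non-zero
$D'$ is negative on a whole bigon between two translates, and $\Delta$
covers at most part of such a bigon. So $\psi=\Delta$. Therefore each map
sends a basis element $u$ to $\pm\iota(u)$ plus terms of smaller
$\mathcal E$. The groups have finite rank, so the maps are bijective.
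\end{proof}

By Lemmas \ref{lem:vanish}(a) and \ref{lem:small}, the chain map
$(f_n):\gr G\to\bigoplus\gr\A_n$ is onto, with kernel
$G^B=\bigoplus G_n^B$. By Lemmas \ref{lem:vanish}(b) and \ref{lem:small},
the map $(E_n):G^B\to\bigoplus\gr C_n^\nu$ is bijective. It is a chain map
up to sign, since the $F_n^\pm$ vanish on $G^B$. By
Lemma~\ref{lem:vanish}(c), formula \eqref{eq:H} reduces on $G^B$ to
$H_n=\pm\Psi_+E_n$.

So $\Phi$ restricts to a quasi-isomorphism $G^B\to\bigoplus\gr\B_n$, and
induces an isomorphism of the quotient complexes. The five lemma gives the
result of this section.

\begin{prop}\label{prop:graded}
Given $d$, for all large $N$ the map $\Phi:\gr G\to\gr\M_c[\xi]$ is a
quasi-isomorphism at every level $(k,l)$ with $|k-l|\le d$.
\end{prop}

\section{Proof of the surgery formula}

What remains is algebra. We use one observation twice. If
$\partial Q+Q\partial=1+R$ with $R$ locally nilpotent, then $1+R$ is an
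invertible chain map and $Q(1+R)^{-1}$ is a contraction.

Let $A_0=\max|A(\y)|$. Choose $n_-<n_+$ in $I$ so that
$\lfloor n/q\rfloor\ge A_0+2$ for $n>n_+$ and
$\lfloor n/q\rfloor\le-A_0-2$ for $n<n_-$. Then
\[
Z_+=\bigoplus_{n>n_+}(\A_n\oplus\B_n),\qquad
Z_-=\bigoplus_{n<n_-}(\A_n\oplus\B_{n+p})
\]
are subcomplexes of $\M_c[\xi]$. The \emph{truncation}
$\X=\M_c[\xi]/(Z_+\oplus Z_-)$ consists of the $\A_n$ with
$n_-\le n\le n_+$ and the $\B_n$ with $n_-<n\le n_+$.

\begin{lem}\label{lem:trunc}
The projection $\M_c[\xi]\to\X$ is an isomorphism on $H^P_*$ for every
positive test domain $P$.
\end{lem}
\begin{proof}
On $\A_n\subset Z_+$ we have $i-j\ge2$. So $v$ is an isomorphism of
filtered complexes there, and $h$ strictly lowers both filtrations. On
$\A_n\subset Z_-$ we have $j-i\ge2$. So $h$ is a filtered homotopy
equivalence there, and $v$ strictly lowers both filtrations. If the
lowering map is omitted from the differential, $Z_\pm$ has a filtered
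contraction $Q$. For the full differential, $\partial Q+Q\partial=1+R$
where $R$ strictly lowers both filtrations. On the subquotient for $P$,
the map $R$ is locally nilpotent. Hence $H_*^P(Z_\pm)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_1$ bound $|k-l|$ over the levels $(k,l)$ of the generators of $\X$.
The homology groups of the graded pieces of $G$ are the groups $\HFKh$ of
$L_c$, which are knot invariants of finite total rank \cite[\S3]{OS-Q}. So
there is a number $d_2$, independent of $N$, such that the values of $k-l$
at which they are non-zero differ by at most $d_2$. Apply
Proposition~\ref{prop:graded} with $d=d_1+d_2$. Changing $\xi$ by $p$
only shifts the first filtration on both sides, so one value of $N$ serves
for all $\xi$.

Let $\overline\Phi:G\to\X$ be $\Phi$ followed by the projection. By
Proposition~\ref{prop:graded}, and Lemma~\ref{lem:trunc} with $P$ a point,
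it is a quasi-isomorphism on the graded pieces with $|k-l|\le d$. Now $\X$
has an odd number of summands, each of odd rank $|\Ta\cap\Tb|$ over
$\Z[U,U^{-1}]$. Hence some piece with $|k-l|\le d_1$ has non-zero homology
in $\X$, and so also in $G$. The pieces with $|k-l|>d$ are therefore
acyclic in $G$, and they are zero in $\X$. Thus $\overline\Phi$ is a
quasi-isomorphism on every graded piece.

Each graded piece of the cone of $\overline\Phi$ is now a bounded acyclic
complex of free abelian groups, so it has a contraction. Let $Q$ be the
sum of these contractions, chosen $U$-equivariantly. Then
$\partial Q+Q\partial=1+R$, where $R$ is filtered, preserves the Maslov
grading and strictly lowers $k+l$. The cone has finite rank in each Maslov
degree, so $R$ is locally nilpotent and the cone has a filtered
contraction. Equivalently, $\overline\Phi$ is a filtered homotopy
equivalence. Its homotopy inverse, composed with the projection of
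Lemma~\ref{lem:trunc}, is the required map.
\end{proof}

\section{Comparison of the core and the meridian}

Take $P=\{(0,0)\}$, and let $n_1$ and $n_2$ be the least and greatest
$n\in I$ with $\delta_n=0$. In the resulting subquotient of $\M_c[\xi]$,
each $\y\in\Ta\cap\Tb$ occurs once in $\B_n$ for $n_1\le n\le n_2$, and
once in $\A_n$ for $n_1\le n<n_2$. It also occurs in $\A_{n_2}$ if
$cA(\y)\le\xi$, and in $\A_{n_1-p}$ if $cA(\y)>\xi-p$. The Euler
characteristic is therefore the signed count of the $\y$ with
$\xi-p<cA(\y)\le\xi$. In terms of the symmetrized Alexander polynomial,
\[
\sum_\xi\chi\big(H^P_*(\M_c[\xi])\big)\,t^\xi
=\Delta_K(t^c)\,(1+t+\dots+t^{p-1}).
\]
In particular our identification with $\Z$ is centered at $(p-1)/2$.

\begin{prop}
Let $K\subset S^3$ be a trefoil and let $p/q=1/2$. Then $\M_q[0]$ is not
quasi-isomorphic, in the sense of Theorem~\ref{thm:main}, to the complex
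of the core in any relative $\SpinC$ structure.
\end{prop}
\begin{proof}
For $c=2$ the polynomial above is $t^2-1+t^{-2}$. So $\M_2[0]$ has
non-zero homology at both levels $(\pm2,0)$. The core is a knot in a
homology sphere with the same exterior as $K$, and so has genus one. By
the adjunction inequality \cite[Theorem~5.1]{OS-knot}, its groups $\HFKh$
lie in three consecutive Alexander gradings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Abouzaid and C. Manolescu, \emph{Canonical orientations in
Heegaard Floer theory}, arXiv:2510.20062.

\bibitem{Ef} E. Eftekhary, \emph{Heegaard Floer homology and Morse
surgery}, arXiv:math/0603171.

\bibitem{Ha} J. Hanselman, \emph{Knot Floer homology as immersed curves},
arXiv:2305.16271.

\bibitem{HKL} M. Hedden, S.-G. Kim and C. Livingston, \emph{Topologically
slice knots of smooth concordance order two}, J. Differential Geom.
\textbf{102} (2016).

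\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot
Floer homology}, arXiv:1901.02488.

\bibitem{HHSZ} K. Hendricks, J. Hom, M. Stoffregen and I. Zemke, \emph{An
involutive dual knot surgery formula}, arXiv:2205.12798.

\bibitem{Li} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard
Floer homology}, Geom. Topol. \textbf{10} (2006).

\bibitem{OS-disk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
topological invariants for closed three-manifolds}, Ann. of Math.
\textbf{159} (2004).

\bibitem{OS-knot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{OS-Z} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and
integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem{OS-Q} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and
rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

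\bibitem{Ra} J. Rasmussen, \emph{Floer homology and knot complements},
Ph.D. thesis, Harvard University, 2003.

\bibitem{Ze} I. Zemke, \emph{A general Heegaard Floer surgery formula},
arXiv:2308.15658.

\end{thebibliography}
\end{document}
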